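# Extraction of the neutron $F_2$ structure function from inclusive proton and deuteron scattering without a wave function or off-shell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inclusive extractions of the neutron structure function $F_2^n$ rely on a deuteron wave function and a fitted nucleon off-shell correction. We show that, within the convolution approach and under stated analyticity conditions, neither is needed. At fixed $Q^2$ the inclusive deuteron structure function has two cuts at complex Bjorken $x$. The real part of a suitably defined discontinuity gives the free nucleon structure function exactly, with off-shell effects of all orders removed. The only nuclear inputs are the binding energy and the asymptotic normalization of the deuteron, which contribute a 0.2% uncertainty to $F_2^p+F_2^n$. For finite linear parametrizations we construct an estimator from weighted integrals of real data, prove a power-law error bound, and derive a limit on the exponent attainable by any method. The results are analytic, and no new dataset is presented.

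## I. Introduction

Most knowledge of neutron structure at large $x$ comes from inclusive deep-inelastic scattering (DIS) on deuterium. Fermi motion, binding and the off-shell modification of the nucleons must be removed before these data can constrain the $d/u$ ratio or be compared with lattice QCD.

Li *et al.* [1] extracted $F_2^n$ from the world data as
$$
\widehat F_2^n=\frac{2F_2^d}{R^{\rm th}_{d/N}}-F_2^p . \tag{1}
$$
Here $F_2^d$ is per nucleon, and $R^{\rm th}_{d/N}$ is the value of $R_{d/N}=F_2^d/F_2^N$, with $F_2^N=\frac12(F_2^p+F_2^n)$, in the CJ15 global fit [2]. Even with perfect data, Eq. (1) is in error by $2F_2^N(R_{d/N}/R^{\rm th}_{d/N}-1)$. The authors note that the fit of Alekhin, Kulagin and Petti [3] would shift their results, and leave that shift unevaluated. Iterative unsmearing [4, 5] removes the need for a trial neutron structure function, but takes the nuclear model as given. The resulting model dependence was surveyed in Ref. [6].

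Recent global analyses have reduced this dependence. Cerutti *et al.* [7] identified a bias from the interplay of off-shell and higher-twist terms. The CJ26 fit [8] separates these terms better, though not completely. The JAM analysis [9] fits off-shell distributions for five wave functions, whose mean nucleon virtualities range from $-3.7\%$ to $-6.1\%$. All of these analyses choose a wave function, truncate the off-shell expansion, and use other reactions to help separate neutron structure from nuclear effects.

The established way to avoid such choices is to detect the spectator nucleon and extrapolate to the nucleon pole. The idea is due to Chew and Low [10]. It was applied to DIS by Sargsian and Strikman [11] and developed in Refs. [12]. For inclusive scattering, the weak wave function dependence of the quasielastic peak [13] and the existence of complex singularities in forward Compton amplitudes [14] have long been known. To our knowledge, no exact pole formula has been given for inclusive DIS, where the spectator momentum is integrated over.

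The goal of this work is to derive such a formula, which replaces the function $R^{\rm th}_{d/N}(x,Q^2)$ by two measured constants. Section II states the framework and assumptions. Section III gives the extraction formula, Eq. (11), and its uncertainties. Applications are discussed in Sec. IV, and Sec. V summarizes the results and their limitations. The longer derivations are in Appendices A and B.

## II. Deuteron corrections in the convolution approach

We work at fixed $Q^2$ in the deuteron rest frame, with the $z$ axis along $\mathbf q$ and the nucleon mass set to 1. The deuteron mass defines an angle $\theta$ through
$$
M_d=2c,\qquad c=\cos\theta,\qquad \kappa=\sin\theta ,
$$
where $\kappa=45.7$ MeV is the binding momentum, so that $\theta=0.0487$. The photon has $\nu=Qs$ and $|\mathbf q|=QC$, with
$$
s=\sinh\zeta=\frac{Q}{2x},\qquad C=\cosh\zeta .
$$
The spectator is on shell, with momentum $(E,\mathbf k)$. The struck nucleon has $p=(2c-E,-\mathbf k)$, virtuality $v=p^2-1=-4c(E-c)$, and Bjorken variable $x'$ given by
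$$
\sigma\equiv\frac{Q}{2x'}=\frac{p\cdot q}{Q}=p_0s+k_zC . \tag{2}
$$
We also write $\sigma=\sinh u$. The point $x'=1$ is $\sigma_0=\sinh u_0=Q/2$.

In terms of $W_2^d=F_2^d/(Qs)$ and $W_2^N=F_2^N/(Q\sigma)$, the convolution formula is
$$
W_2^d(\zeta)=\frac1{C^2}\int d^3k\,S(E)\Big[\sigma^2+p^2+\tfrac32k_\perp^2\Big]W_2^N(\sigma,E)+\Delta(\zeta). \tag{3}
$$
The bound nucleon function $W_2^N(\sigma,E)$ vanishes for $x'>1$ and equals the free function $W_2^N(\sigma)$ at $E=c$. It includes all target mass and higher-twist terms. The term $\Delta$ allows for an unknown background.

For $\Delta=0$, Eq. (3) is the finite-$Q^2$ formula of Refs. [3, 15], with the flux factor in the invariant form $y=\sigma/s$. With $S=(2-p_0)|\psi(\mathbf k)|^2$ the two agree through order $\mathbf k^2$, the order to which that formula is derived. Its original flux factor is treated in Sec. III D.

The large-distance tail of the wave function produces a double pole at $E=c$,
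$$
S(E)\simeq\frac{Z\kappa}{\pi^2(E^2-c^2)^2},\qquad Z=\frac{A_S^2(1+\eta^2)}{2\kappa}=1.691(3). \tag{4}
$$
We used $A_S=0.8845(8)\ \mathrm{fm}^{-1/2}$ and the asymptotic $D/S$ ratio $\eta=0.0253(2)$ [16]. The known factor $2-c=1.001$ relating $S$ to $|\psi|^2$ at the pole is understood to be absorbed in $Z$.

Pion exchange places the next singularity near $E_1=[1-(\kappa+m_\pi)^2]^{1/2}=0.981$. Let $\mathcal D$ be the half-plane $\mathrm{Re}\,E>0$ cut along $(0,E_1]$. We assume the following.

1. The function $(E-c)^2S(E)W_2^N(\sigma,E)$ is real for real $E$, holomorphic in $E\in\mathcal D$, measurable in $\sigma$, and locally bounded.
2. At large $|E|$ one has $ESW_2^N=O(|E|^{-n})$ with $n>4$, uniformly in $\sigma$.
3. The background $\Delta$ is holomorphic in the rectangle $\Omega$ defined in Sec. III A.

Conditions 1 and 2 hold, for example, for the Yukawa-sum forms of the Paris and CD-Bonn wave functions [17] with the linear off-shell correction used in Refs. [2, 8, 9]. They do not require linearity in $v$, equal modification of protons and neutrons, or smoothness in $x'$. An elastic term proportional to $\delta(\sigma-\sigma_0)$ may be included, with the derivatives below read as distributions.

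## III. Neutron structure function extraction

### A. Kinematic range and analytic structure

The bracket in Eq. (3) can be removed by integrating twice, as in the theory of target mass corrections [18]. Define
$$
V^N(\sigma,E)=\int_{\sigma_0}^{\sigma}d\sigma'\,(\sigma-\sigma')\,W_2^N(\sigma',E),\qquad V^d(s)=\int d^3k\,S\,V^N .
$$
Condition 2 permits differentiation under the integral, and Eq. (2) gives
$$
\frac{d^2V^d}{ds^2}=\int d^3k\,S\left[\frac{(p_0C+k_zs)^2}{C^2}\,W_2^N+\frac{k_z}{C^3}\,\partial_\sigma V^N\right].
$$
We use $d^3k=2\pi E\,dE\,dk_z$ and integrate the last term by parts in $k_z$ at fixed $E$, which turns it into $k_\perp^2W_2^N/(2C^2)$. Since $(p_0C+k_zs)^2=\sigma^2+p^2+k_\perp^2$, the result is $d^2V^d/ds^2=W_2^d-\Delta$.

We therefore form from the deuteron data the quantity
$$
\varphi(\zeta)=C\int_{s_*}^{s}ds'\,(s-s')\,W_2^d(s'), \tag{5}
$$
where $s_*$ is any point of the measured range. Up to a holomorphic function coming from $\Delta$ and the integration constants, $\varphi$ equals
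$$
CV^d=\int_{\sigma_0}^\infty d\sigma\int_{E_+}^\infty dE\;G,\qquad G=2\pi E\,S\,V^N . \tag{6}
$$
Here $E_+(\zeta,\sigma)$ is the smallest spectator energy allowed by Eq. (2). Near the nucleon pole,
$$
G=\frac{A(\sigma)}{(E-c)^2}+\frac{B(\sigma)}{E-c}+\text{regular},\qquad A(\sigma)=\frac{Z\tan\theta}{2\pi}\,V^N(\sigma). \tag{7}
$$
The coefficient $A$ involves only the free nucleon, $V^N(\sigma)\equiv V^N(\sigma,c)$. The coefficient $B$ is model dependent, but it is real.

Let $\Omega$ be a rectangle $0<\rho_-<\mathrm{Re}\,\zeta<\rho_+$, $|\mathrm{Im}\,\zeta|<\chi$, which contains $u_0$ and satisfies
$$
\theta<\chi<\chi_1\equiv\arctan\frac{\sqrt{1-E_1^2}}{2c-E_1}=0.187,\qquad 2c\cosh\rho_+\sin\chi<1 . \tag{8}
$$
Appendix A shows that $\varphi$ continues holomorphically to $\Omega$, apart from two cuts $\zeta=u\pm i\theta$, $u\ge u_0$. The discontinuity across the upper cut, $D(u)=\varphi(u+i\theta+i0)-\varphi(u+i\theta-i0)$, is
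$$
D(u)=-\frac{2\pi}{\sin\theta}\cosh(u+2i\theta)\,A(\sigma)+2\pi i\int_{\sigma_0}^{\sigma}d\sigma'\,B(\sigma'),\qquad \sigma=\sinh u . \tag{9}
$$
The regular part of Eq. (7), which contains all off-shell terms of second and higher order, does not contribute. Neither does $\Delta$.

### B. Neutron $F_2^n$ extraction

The only model-dependent term in Eq. (9) is purely imaginary. Taking the real part gives
$$
\mathrm{Re}\,D(u)=-Z\,\frac{\cos2\theta}{\cos\theta}\,\cosh u\;V^N(\sigma). \tag{10}
$$
Differentiating twice, we obtain our main result,
$$
\boxed{\;F_2^n(x,Q^2)=-\frac{2\cos\theta}{Z\cos2\theta}\;Q\sigma\,\frac{d^2}{d\sigma^2}\left[\frac{\mathrm{Re}\,D}{\sqrt{1+\sigma^2}}\right]-F_2^p(x,Q^2),\qquad\sigma=\frac{Q}{2x}.\;} \tag{11}
$$
No expansion in $1/Q^2$, $\theta$ or $v$ has been made in passing from Eq. (3) to Eq. (11).

The cancellation has a simple origin. The on-shell term contains two nucleon propagators, and after the transverse momentum integration it is smeared with a kernel close to the Lorentzian $Z\theta/\{\pi[(\zeta-u)^2+\theta^2]\}$. The poles of this kernel give a real discontinuity. One power of $v$ cancels a propagator and leaves the kernel $\ln[(\zeta-u)^2+\theta^2]$, whose discontinuity is imaginary. Higher powers cancel both propagators.

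The cut rectangle is connected. By the identity theorem, exact knowledge of $F_2^d$ on any open real interval in $\Omega$ therefore fixes $D$. **Two models that satisfy conditions 1–3 and give the same inclusive proton and deuteron structure functions have the same free neutron structure function** in the range covered by $\Omega$, whatever their wave functions and off-shell corrections.

Taking $\chi$ close to $\theta$ in Eq. (8), this range can be extended to
$$
\tfrac12Q\tan2\theta<x\le1 .
$$
The lower limit is about $Q/(19\ \mathrm{GeV})$, which is 0.10 at $Q^2=4\ \mathrm{GeV}^2$ and 0.16 at $Q^2=10\ \mathrm{GeV}^2$.

### C. Uncertainties

The nuclear input to Eq. (11) gives $\delta F_2^N/F_2^N=\delta Z/Z=0.2\%$ at every $x$. For $F_2^n/F_2^p\approx0.45$, this is an uncertainty of 0.003 on the ratio. By comparison, each 1% error in $R^{\rm th}_{d/N}$ shifts the ratio obtained from Eq. (1) by 0.015.

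Experimental errors are amplified by analytic continuation, and for unrestricted functions the amplification can be severe [20]. It can be controlled if the nucleon is described by finitely many parameters, while the nuclear quantities are left free.

Take $\rho_\pm=u_0\pm\ell$, and suppose $W_2^d$ is measured on this window with error at most $\epsilon$. Let $K$ be a bound on $|\varphi|$ in the cut rectangle. Suppose that $W_2^N$ and $\partial_vW_2^N$ at $v=0$ are unknown linear combinations of finitely many given functions, each a power of $1-x$ times a function analytic on the closed window. Gaussian elimination on the leading powers then gives
$$
D(u_0+X)=\sum_{k=1}^m a_k\,X^{\beta_k}d_k(X),\qquad d_k(0)=1, \tag{12}
$$
with known real analytic functions $d_k$, distinct exponents $\beta_k>0$, and unknown complex coefficients $a_k$. By Eq. (11), $F_2^N$ is a known linear function of the $\mathrm{Re}\,a_k$.

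We determine the $a_k$ with weights of the Carleman type [19]. Define
$$
h(z)=1+\frac{iz}{\chi}-\frac{\cosh(\pi z/2\chi)}{\cosh(\pi\ell/2\chi)},\qquad
\omega\equiv h(i\theta)=1-\frac\theta\chi-\frac{\cos(\pi\theta/2\chi)}{\cosh(\pi\ell/2\chi)}, \tag{13}
$$
and take the window wide enough that $\omega>0$. For $j=0,\dots,m-1$ and $t=\ln(K/\epsilon)$, form
$$
\begin{aligned}
\mu_j&=-\int_{-\ell}^{\ell}dX\,\varphi_{\rm exp}(u_0+X)\,(X-i\theta)^j\,e^{t[h(X)-\omega]},\\
J_{jk}&=\int_0^\ell dX\,X^{\beta_k+j}\,d_k(X)\,e^{t[h(X+i\theta)-\omega]} .
\end{aligned} \tag{14}
$$
The $\mu_j$ involve only data at real $x$, and $J$ involves only the chosen basis. Appendix B shows that, for sufficiently large $t$, the matrix $J$ is invertible and the estimate $\widehat a=J^{-1}\mu$ obeys
$$
|\widehat a_k-a_k|\le \text{const}\times K^{1-\omega}\,\epsilon^{\omega}\,\big[\ln(K/\epsilon)\big]^{\beta_k+m}. \tag{15}
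$$
The constant depends only on $Q^2$, the rectangle and the basis. Unlike the model error in Eq. (1), this error vanishes with $\epsilon$. It does so uniformly over all admissible wave functions, higher off-shell terms and backgrounds compatible with $K$.

Appendix B also shows that no estimator can achieve an exponent larger than $1-\theta/\chi$ on this class. The exponent $\omega$ falls short of that limit only by the last term of Eq. (13), which decreases exponentially with the window size.

As an example, take $Q^2=10\ \mathrm{GeV}^2$, $\chi=0.18$ and $\ell=0.3$, which corresponds to $0.71<x<1.45$. Then $2c\cosh\rho_+\sin\chi=0.92$, so Eq. (8) holds. The exponent is $\omega=0.60$, against an upper limit of 0.73. This window contains the resonance and quasielastic regions, which the basis must describe. Separate elastic and pion thresholds are accommodated in Appendix B.

### D. Flux factor and integration limits

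The uniqueness of $F_2^n$ survives two common variations of Eq. (3).

The first is the flux factor $1+k_zC/s$ of Refs. [3, 15]. Using it amounts to setting $S=|\psi|^2$ and multiplying the integrand by $1+(1-p_0)s/\sigma$. Then $C^3(W_2^d-\Delta)$ has the form of Eq. (6) with integrand $Pg$, where $P(\sigma,E,\zeta)$ is a known holomorphic factor and
$$
g=2\pi ESW_2^N=\frac{g_2(\sigma)}{(E-c)^2}+\frac{g_1(\sigma)}{E-c}+\text{regular}.
$$
We require $n>5$ here, as is the case for the examples of Sec. II. Appendix A then applies with $A=Pg_2$ and $B=Pg_1+(\partial_EP)g_2$.

At the pole point $P=\cosh^2u\,[1+(1-c)s/\sigma]$, which is nonzero because $\mathrm{Re}\,s>0$. We divide the discontinuity by this value and integrate the $g_1$ term by parts. With $\bar g_1=\int_{\sigma_0}^\sigma g_1$, the result is
$$
-\frac{2\pi}{\sin\theta}\cosh(u+2i\theta)\,g_2+2\pi i\,\bar g_1+\int_{\sigma_0}^\sigma d\sigma'\,\big(L_2\,g_2+L_1\,\bar g_1\big),
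$$
where $L_{1,2}(\sigma,\sigma')$ are known bounded kernels. Since $\cos2\theta\ne0$, the real and imaginary parts form a Volterra system of the second kind for the real pair $(g_2,\bar g_1)$. Its Neumann series converges and determines $g_2\propto W_2^N(\sigma)$ uniquely.

The second variation is the restriction $y<M_d$, that is, $\sigma<2cs$. Appendix A shows that the omitted piece is holomorphic in $\Omega$ if the nucleon structure function is analytic in $x'$ in the region around $x/2$ specified there. That piece can then be absorbed in $\Delta$, and Eq. (11) is unchanged.

## IV. Applications

### A. Off-shell function

Once $V^N$ is known, the imaginary part of Eq. (9) determines $B$:
$$
2\pi\int_{\sigma_0}^\sigma d\sigma'\,B(\sigma')=\mathrm{Im}\,D+2Z\sin\theta\;\sigma\,V^N(\sigma).
$$
Define $\delta f=\partial_v\ln F_2^N$ at $v=0$, and let $\lambda$ be the logarithmic derivative of $(E-c)^2ES$ at $E=c$. Equation (7) gives
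$$
\frac{d^2B}{d\sigma^2}=\frac{Z\tan\theta}{2\pi}\,\big[\lambda-4c\,\delta f(x,Q^2)\big]\,W_2^N(\sigma). \tag{16}
$$
The inclusive deuteron structure function therefore also fixes the $x$ dependence of $\delta f$. An additive constant remains free, as it must, since a function of $E$ can be moved between $S$ and $W_2^N$ in Eq. (3).

Equations (11) and (16) hold at each $Q^2$ separately. The compensation between neutron higher twists and off-shell effects seen in fits [7, 8] is thus not an exact degeneracy of inclusive scattering, even with no $Q^2$ lever arm.

### B. Neutron-to-proton ratio as $x\to1$

In a fully covariant treatment the off-shell terms can also depend on the spectator direction, so that $B$ depends on $\zeta$ and need not be real on the cut. The threshold ratio is insensitive to this extension.

Suppose the integrand of Eq. (3) has the same double pole as before, but is otherwise any function meeting the conditions of Appendix A. At the pole point $k_\perp=0$ and $p^2=1$, so
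$$
\mathrm{Disc}\,\big[C^3W_2^d\big]=-\frac Zc\cosh(u+2i\theta)\cosh^2u\;W_2^N(\sigma)+2\pi i\int_{\sigma_0}^\sigma d\sigma'\,B(\sigma',u+i\theta).
$$
Let $W_2^N\propto(1-x)^\beta$ near threshold, and let $B=O\big((1-x)^{\beta'}\big)$ with $\beta'>\beta-1$. The integral is then negligible relative to the first term as $x\to1$, and
$$
\lim_{x\to1}\frac{F_2^n}{F_2^p}=-\frac{2c}{Z\cosh(u_0+2i\theta)\cosh^2u_0}\;\lim_{x\to1}\frac{\mathrm{Disc}\,[C^3W_2^d]}{W_2^p}-1 . \tag{17}
$$

## V. Conclusions

Within the convolution approach and under conditions 1–3, inclusive proton and deuteron structure functions at a single $Q^2$ determine the free neutron structure function through Eq. (11). The wave function, off-shell parametrization and additional reactions used in Refs. [1–3, 7–9] are replaced by $\kappa$ and $Z$, and the spectator detection of Refs. [11, 12] is not required. The same information fixes the off-shell function up to a constant. For finite linear parametrizations, Eq. (14) provides an estimator whose error exponent is close to the best possible.

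We have not applied the method to data, and do not claim smaller error bars than the global fits at present experimental precision. The bound (15) is asymptotic, its prefactor may be large, and it requires measurements on both sides of $x=1$. Final-state interactions, and thresholds imposed at fixed invariant mass rather than fixed $x'$, are covered only insofar as their effect satisfies condition 3. Tagged pole extrapolation retains an advantage in this respect. Off-shell terms that depend on the spectator direction are covered only by Eq. (17).

## Appendix A: Continuation to complex $x$

We treat Eq. (6) for a general integrand $G(\sigma,E,\zeta)$. We require $(E-c)^2G$ to be locally bounded, measurable in $\sigma$ and holomorphic on $\mathcal D\times\Omega$. We also require $G=O\big((\sigma^2+|E|^2)|E|^{-n}\big)$ at large $|E|$, with $n>4$. Conditions 1 and 2 imply these properties for $G=2\pi ESV^N$.

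Since $\mathcal D$ is simply connected,
$$
\Phi(\sigma,E)\equiv\int_E^\infty dE'\,G=\frac{A}{E-c}-B\ln(E-c)+\Phi_0 , \tag{A1}
$$
with $\Phi_0$ holomorphic on $\mathcal D\times\Omega$. We must continue $\int d\sigma\,\Phi(\sigma,E_+)$ in $\zeta$.

**Kinematics.** Put $b=2cs-\sigma=\sinh w$. Equation (2) gives $k_zC=Es-b$, and hence
$$
C^2k_\perp^2=(E-E_+)(E-E_-),\qquad E_\pm=\pm\cosh(w\mp\zeta),\qquad E_++E_-=-2sb .
$$
Setting $E=c$, we find
$$
(E_+-c)(c-E_-)=(\sigma-\sigma_+)(\sigma-\sigma_-),\qquad\sigma_\pm=\sinh(\zeta\pm i\theta). \tag{A2}
$$

**Absence of other singularities.** Let $\zeta=\rho+iY\in\Omega$, with $\sigma$ real. Equation (8) gives $|\mathrm{Im}\,b|<1$. The principal branch of $w$ is therefore holomorphic in $\zeta$, and $\mathrm{Im}\,w$ has the sign of $Y$ and modulus less than $\pi/2$. Three facts follow.

(i) We have $|\mathrm{Im}(w-\zeta)|<\pi/2$, so $\mathrm{Re}\,E_+>0$.

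(ii) If $E_+=E$ is real and lies in $(0,1)$, then $k_z=\pm i\sqrt{1-E^2}$. The imaginary part of Eq. (2) then requires
$$
\tan|Y|=\frac{\sqrt{1-E^2}}{2c-E}.
$$
The right side rises from $1/(2c)$ at $E=0$ to a single maximum and then falls. Its minimum on $(0,E_1]$ is $\tan\chi_1$. Since $|Y|<\chi_1$, we conclude that $E_+\in\mathcal D$.

(iii) We have $|\mathrm{Im}(w+\zeta)|<\pi/2+\chi<\pi-\theta$. Thus $c-E_-=\cos\theta+\cosh(w+\zeta)$ never lies in $(-\infty,0]$.

Consequently $\Phi_0(\sigma,E_+)$, $1/(c-E_-)$ and $\ln(c-E_-)$ are holomorphic in $\Omega$.

Now fix $\sigma_2>2c\sinh\rho_+$. For $\sigma\ge\sigma_2$ we have $\mathrm{Re}\,b<0$, so $\mathrm{Re}(w-\zeta)<0$, and $E_+$ can be real only if it exceeds 1. The whole of $\Phi(\sigma,E_+)$ is then holomorphic. At large $\sigma$, $|E_+|$ grows in proportion to $\sigma$, and $\Phi=O(\sigma^{3-n})$ is integrable. The range $\sigma>\sigma_2$ therefore contributes a holomorphic function.

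**Singular part.** Equation (A2) and the identity $c+s\sigma_\mp=C\cosh(\zeta\mp i\theta)$ give
$$
\frac1{E_+-c}-\frac1{c-E_-}=\frac{2(c+sb)}{(\sigma-\sigma_+)(\sigma-\sigma_-)}=\frac1{i\sin\theta}\left[\frac{\cosh(\zeta-i\theta)}{\sigma-\sigma_+}-\frac{\cosh(\zeta+i\theta)}{\sigma-\sigma_-}\right].
$$
For real $\zeta$ the points $\sigma_\pm$ are complex conjugates. With principal logarithms, Eq. (A2) then also gives
$$
\ln(E_+-c)=\ln(\sigma-\sigma_+)+\ln(\sigma-\sigma_-)-\ln(c-E_-).
$$
Up to a function holomorphic in $\Omega$, the integral in Eq. (6) is thus
$$
\varphi_{\rm sing}=\sum_\pm\int_{\sigma_0}^{\sigma_2}d\sigma\left[\pm\frac{\cosh(\zeta\mp i\theta)}{i\sin\theta}\,\frac{A}{\sigma-\sigma_\pm}-B\ln(\sigma-\sigma_\pm)\right]. \tag{A3}
$$
This is holomorphic unless $\sigma_\pm$ is real and at least $\sigma_0$, which happens only on the two cuts.

As $Y$ increases through $\theta$, the point $\sigma_-$ crosses the real axis upward at $\sinh u$. The Cauchy integral of $A$ jumps by $2\pi iA(\sinh u)$. The logarithm $\ln(\sigma-\sigma_-)$ jumps by $-2\pi i$ for $\sigma<\sinh u$. Together these give Eq. (9), with $A$ and $B$ evaluated at $\zeta=u+i\theta$ if they depend on $\zeta$. The jump relation holds everywhere when $A$ is Lipschitz, as in Eq. (7), and almost everywhere otherwise.

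**Restriction to $y<M_d$.** The omitted piece is $\int_{2cs}^\infty d\sigma\,\Phi(\sigma,E_+)$. For complex $\zeta$, take the path vertically from $2cs$ to the real axis and then to $+\infty$. Assume that $G$ is also holomorphic in $\sigma$ in a neighborhood of the region swept out by these vertical segments. On this path $\mathrm{Re}\,b\le0$, $|\mathrm{Im}\,b|<1$, and $\mathrm{Im}\,b$ has the sign of $Y$. As above, $\mathrm{Re}\,E_+>0$ and $E_+\notin(0,1]$. The omitted piece is therefore holomorphic in $\Omega$.

## Appendix B: Error bounds

**Upper bound.** For $z=X+iY$,
$$
\mathrm{Re}\,h=1-\frac Y\chi-\frac{\cosh(\pi X/2\chi)\cos(\pi Y/2\chi)}{\cosh(\pi\ell/2\chi)} .
$$
This is at most 1 on the real axis and zero on $Y=\chi$. It is nonpositive on the sides $X=\pm\ell$, $0\le Y\le\chi$, because $\cos(\pi Y/2\chi)\ge1-Y/\chi$ there.

Apply Cauchy's theorem to $\varphi(u_0+z)(z-i\theta)^je^{t[h(z)-\omega]}$ on the upper half of the cut rectangle. The cut contributes $\sum_kJ_{jk}a_k$, while the top and sides contribute $O(Ke^{-t\omega})$. By Eq. (5), $\varphi_{\rm exp}-\varphi=O(\epsilon)$, which changes the integral along the real axis by $O(\epsilon e^{t(1-\omega)})$. For $t=\ln(K/\epsilon)$ the two errors have the same size, so
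$$
\mu_j-\sum_kJ_{jk}a_k=O(K^{1-\omega}\epsilon^\omega). \tag{B1}
$$

It remains to invert $J$. On the cut, $\mathrm{Re}\,h<\omega$ for $X\neq0$. The function $h(iY)$ is real and convex, positive at $Y=\theta$ and zero at $Y=\chi$. Its slope at $\theta$ is therefore negative, which means $h'(i\theta)=i\alpha$ with $\alpha>0$.

Deform the start of the path in $J_{jk}$ to a short ray $\arg X=\pi/4$, followed by a vertical return to the real axis. On the new path $\mathrm{Re}\,h<\omega$ except at $X=0$. Laplace's method gives, with $\tau=-i\alpha t$,
$$
J_{jk}=\tau^{-j}\big[\Gamma(\beta_k+j+1)+O(1/t)\big]\tau^{-\beta_k-1}.
$$
The ratio $\Gamma(\beta_k+j+1)/\Gamma(\beta_k+1)$ is a monic polynomial of degree $j$ in $\beta_k$. Hence
$$
\det\big[\Gamma(\beta_k+j+1)\big]=\prod_k\Gamma(\beta_k+1)\prod_{k<l}(\beta_l-\beta_k)\ne0 .
$$
For large $t$ it follows that $(J^{-1})_{kj}=O(t^{\beta_k+1+j})$. Combining this with Eq. (B1) and $j\le m-1$ proves Eq. (15).

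If the basis functions start at several thresholds, use one rectangle and one set of weights centered on each. A basis function that is analytic at a given center contributes an exponentially small amount to that set, since the path can be displaced upward there. The matrix $J$ is then block diagonal up to exponentially small entries, and Eq. (15) still holds.

**Limit on the exponent.** Take a nonzero change of the free nucleon structure function within the family, and let $\varphi_1$ be the corresponding singular part (A3). The holomorphic remainder can be cancelled by a change of $\Delta$.

For any $\theta'<\theta$, the function $\varphi_1$ is holomorphic in the infinite strip $|Y|\le\theta'$ and grows at most exponentially there. The Fourier transform of $e^{-\zeta^2}\varphi_1$ at frequency $f$ is therefore $O(e^{-\theta'|f|})$. Truncate it to $|f|\le T$, transform back, and multiply by $e^{\zeta^2}$. This gives an entire function $R_T$, real on the real axis, with
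$$
R_T=O\big(e^{(\chi-\theta')T}\big)\ \text{ in }\Omega,\qquad \partial_\zeta^r(\varphi_1-R_T)=O\big(T^2e^{-\theta'T}\big)\ \text{ on the window},\quad r\le2 .
$$

Start from a model strictly inside the bound $K$, and add $\delta\,(\varphi_1-R_T)$, assigning $R_T$ to the background. Choose $\delta$ to be a sufficiently small fixed multiple of $e^{-(\chi-\theta')T}$. The bound $K$ is then preserved, and the data change by $\epsilon=O(T^2e^{-\chi T})$.

The two models cannot be distinguished at precision $\epsilon$. Their free nucleon structure functions nevertheless differ by an amount of order $\delta$, which is $\epsilon^{1-\theta'/\chi}$ up to logarithms. Letting $\theta'\to\theta$ excludes any uniform error bound with exponent greater than $1-\theta/\chi$.
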